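\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pb}{\{\,,\,\}}

\begin{document}

\title{Liouville integrability of lattice KdV reductions\\ via a Miura map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Hone and Kouloukas that the $(N,M)$ travelling wave reductions of the lattice KdV equation, and the associated U-systems, are Liouville integrable for coprime $N,M$ with $N+M$ odd. There is one main ingredient: a Miura map with a spectral parameter, which lifts the KdV map to a rescaling of two coordinates followed by a cyclic shift. The lifted map preserves a log-canonical bracket and the product of the coordinates, and these descend to the Poisson pencil and the first integrals. With a small modification, the argument also covers even $N+M$.
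\end{abstract}

\section{Introduction}

Plane wave solutions of the discrete Hirota equation satisfy bilinear recurrences of Gale--Robinson type. Among these are the two families
\begin{align*}
\tau_{m+2N+M}\tau_m&=a\,\tau_{m+2N}\tau_{m+M}+b\,\tau_{m+N+M}\tau_{m+N},\\
\tau_{m+2M+N}\tau_m&=a\,\tau_{m+2M}\tau_{m+N}+b\,\tau_{m+N+M}\tau_{m+M},
\end{align*}
where $N>M\geq 1$ are coprime and $a,b$ are non-zero constants. Each projects to a recurrence of lower order, called a U-system, which carries a log-canonical symplectic structure coming from a cluster algebra \cite{FH}. Both families are also tied to Hirota's lattice KdV equation \cite{HKW}. The ratio $v_m=\tau_m\tau_{m+N+M}/(\tau_{m+M}\tau_{m+N})$ satisfies
\begin{equation}\label{kdv}
v_{m+N+M}-v_m=\alpha\left(\frac1{v_{m+N}}-\frac1{v_{m+M}}\right),
\end{equation}
with $\alpha=-a$ and $\alpha=a$ respectively, and this is the equation for lattice KdV waves of speed $N/M$.

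The Liouville integrability of \eqref{kdv} was proved for $M=1$ in \cite{HKQT}, and an invariant Poisson bracket for all $N,M$ was found in \cite{TKQ}. For all odd $N+M$, Hone and Kouloukas \cite[Theorems 4.2 and 5.4, Corollary 5.6]{HK} obtained two compatible invariant brackets and proved that \eqref{kdv} and the U-systems are Liouville integrable. They construct the brackets from the two cluster algebras, by computing the ranks of the exchange matrices and analysing the linear relations between the coefficients of the brackets. The first integrals come from a Lax equation. Their independence and involution are imported from the integrability theorem of Veselov and Shabat for the dressing chain \cite{VS}.

Our aim is to prove these results without cluster algebras, the Lax equation or the theorem of \cite{VS}. In their place we use one identity, Proposition \ref{lift}, which lifts \eqref{kdv} to an elementary map $\psi_\lambda$ for each value of a parameter $\lambda$. Sections \ref{secmiura} and \ref{secodd} lead from it to the main result, Theorem \ref{main}. The U-systems turn out to be $\psi_\alpha$ and $\psi_0$ restricted to symplectic leaves. Section \ref{seceven} treats even $N+M$, where a general proof was left open in \cite{HK}, and the appendix checks that our brackets are those of \cite{HK}.

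Several of our tools are known. The coordinates $g_i$ below are taken from \cite{HK}. The Miura map is the usual factorization of a second order difference operator. Its Poisson property in odd dimension was observed by Evripidou, van der Kamp and Zhang \cite[Lemma 6.2]{EKZ}, who combined it with \cite{VS} to treat the $(0,n)$ reduction of lattice KdV; a special case is implicit in \cite{Fordy}. The use of a Miura map with a parameter to generate conserved quantities is Gardner's method \cite{MGK}, applied on the lattice in \cite{RS}, and involution follows by the Lenard--Magri argument \cite{Magri}. What we add is the lift $\psi_\lambda$, its identification with the U-systems, and the resulting proofs. No result from these papers is assumed.

\section{Reductions of the lattice KdV equation}\label{secmiura}

Throughout, $N>M\geq1$ are coprime, $\alpha\in\C$, and
$$K=N+M,\qquad n=\lfloor (K-1)/2\rfloor .$$
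A birational map in dimension $d$ is \emph{Liouville integrable} if it preserves a Poisson bracket of generic rank $2r$ and has $d-r$ functionally independent first integrals in involution. For rational functions, functional and algebraic independence are equivalent, by the Jacobian criterion. The letters $u,v$ and $w$ carry integer indices, while the indices of all other coordinates, of the constants $z_i,c_i$, and of Kronecker deltas are read modulo $K$. Note that $M$ generates $\mathbb{Z}/K\mathbb{Z}$ and that $N+M\equiv0$.

\subsection{A Miura map}

The recurrence \eqref{kdv} defines the birational map $\phi:(v_0,\dots,v_{K-1})\mapsto(v_1,\dots,v_K)$. We make the triangular, hence birational, change of coordinates
\begin{equation}\label{gvar}
g_i=v_i-\frac{\alpha}{v_{i+M}}\quad(0\leq i<N-M),\qquad g_i=v_i\quad(N-M\leq i<K).
\end{equation}
Then $g_i\circ\phi=g_{i+1}$, except that $g_{N-M-1}\circ\phi=g_{N-M}-\alpha/g_N$ and $g_{K-1}\circ\phi=g_0+\alpha/g_N$. In other words $\phi=\rho\circ s$, where $\rho$ is the cyclic shift, $\rho(g)_i=g_{i+1}$, and $s$ changes just two coordinates:
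$$
s:\quad g_0\mapsto g_0+\frac{\alpha}{g_N},\qquad g_{N-M}\mapsto g_{N-M}-\frac{\alpha}{g_N}.
$$
(This is Adler's transformation of the dressing chain \cite{Adler}.)

For $\lambda\in\C$, put $z_i=\lambda-\alpha$ when $N-M\leq i<N$, and $z_i=\lambda$ for the other $N$ residues. Define the Miura map $\mu_\lambda:(\C^*)^K\to\C^K$, $x\mapsto g$, by
\begin{equation}\label{miura}
g_i=x_i-\frac{z_i}{x_{i+M}} .
\end{equation}
Define also $\psi_\lambda=\rho\circ\sigma$, where $\sigma$ changes just two coordinates:
$$
\sigma:\quad x_0\mapsto fx_0,\qquad x_N\mapsto \frac{x_N}{f},\qquad\text{with}\quad f=1+\frac{\alpha}{x_0x_N-\lambda}.
$$
Since $\sigma$ fixes $x_0x_N$, the map $\psi_\lambda$ is birational and preserves
$$X=x_0x_1\cdots x_{K-1}.$$

\begin{proposition}\label{lift}
For every $\lambda\in\C$, the map $\mu_\lambda$ is a local isomorphism at a generic point, and $\mu_\lambda\circ\psi_\lambda=\phi\circ\mu_\lambda$.
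\end{proposition}

\begin{proof}
The first claim holds because the Jacobian matrix of $\mu_\lambda$ tends to the identity as all $x_i\to\infty$. With $g=\mu_\lambda(x)$ and $x'=\sigma(x)$, the second claim says that
$$x'_i-z_{i-1}/x'_{i+M}=s(g)_i\qquad\text{for all } i.$$
If $i\notin\{0,N,N-M\}$, then $x'_i=x_i$, $x'_{i+M}=x_{i+M}$ and $z_{i-1}=z_i$, so both sides equal $g_i$. For the other three indices we use $g_N=x_N-\lambda/x_0$, which gives $f=1+\alpha/(x_0g_N)$. The left-hand side is then
\begin{align*}
i&=0: & fx_0-\frac{\lambda}{x_M}&=g_0+\frac{\alpha}{g_N},\\
i&=N: & \frac1f\Big(x_N-\frac{\lambda-\alpha}{x_0}\Big)&=\frac1f\Big(g_N+\frac{\alpha}{x_0}\Big)=g_N,\\
i&=N-M: & x_{N-M}-\frac{\lambda f}{x_N}&=g_{N-M}-\frac{\alpha}{x_N}\Big(1+\frac{\lambda}{x_0g_N}\Big)=g_{N-M}-\frac{\alpha}{g_N},
\end{align*}
as required.
\end{proof}

\subsection{Monodromy matrix and first integrals}

Let $I_k$ be the coefficient of $\lambda^k$ in
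$$
\Delta(\lambda)=\mathrm{tr}\,\big(L_0L_ML_{2M}\cdots L_{(K-1)M}\big),\qquad
L_i=\begin{pmatrix}g_i&z_i\\1&0\end{pmatrix}.
$$
When the trace is expanded, each entry $z_i$ of $L_i$ must be followed, cyclically, by the entry $1$ of $L_{i+M}$. This gives Euler's rule for continuants: $\Delta(\lambda)$ is the sum of all the terms obtained from $g_0g_1\cdots g_{K-1}$ by replacing any number of disjoint pairs $g_ig_{i+M}$ by $z_i$. The trace of the monodromy matrix in \cite{HK} has the same expansion.

\begin{proposition}\label{ints}
The polynomials $I_0,\dots,I_n$ are independent first integrals of $\phi$, and
\begin{equation}\label{floquet}
\Delta(\lambda)\circ\mu_\lambda=X+(-1)^K\lambda^N(\lambda-\alpha)^M X^{-1}.
\end{equation}
\end{proposition}

\begin{proof}
Equation \eqref{miura} says that $L_i\,(x_{i+M},1)^T=x_{i+M}\,(x_i,1)^T$. So the product of the $L_i$ has the eigenvector $(x_0,1)^T$, with eigenvalue $X$. Its determinant is $\prod_i(-z_i)$, and \eqref{floquet} follows. As $\psi_\lambda$ preserves $X$, Proposition \ref{lift} shows that $\phi$ preserves $\Delta(\lambda)$ for every $\lambda$, and hence preserves each $I_k$.

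For independence, fix any $i$ and put $h_j=g_{i+jM}$ for $1\leq j\leq K$. Order monomials first by degree, and then lexicographically with $h_1>\dots>h_K$. By Euler's rule, the monomials of $I_k$ are squarefree of degree at most $K-2k$, and $h_1\cdots h_{K-2k}$ occurs with coefficient $1$. So the leading monomial is
\begin{equation}\label{lm}
\mathrm{LM}(I_k)=h_1h_2\cdots h_{K-2k},\qquad 0\leq k\leq n.
\end{equation}
These monomials have linearly independent exponent vectors. Hence distinct monomials in $I_0,\dots,I_n$ have distinct leading monomials, and there is no linear relation between them.
\end{proof}

\section{Bi-Poisson structure in the odd case}\label{secodd}

Let $K=2n+1$. Define $c_0=0$ and $c_{kM}=(-1)^k$ for $0<k<K$. Then $c_{-k}=-c_k$, and
\begin{equation}\label{crel}
c_k+c_{k+M}=\delta_{k,-M}-\delta_{k,0}.
\end{equation}

\begin{theorem}\label{pencil}
Let $N+M$ be odd. For every $\lambda\in\C$, the formula
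\begin{equation}\label{gbr}
\{g_i,g_j\}^\lambda=c_{j-i}\,g_ig_j+z_j\delta_{i,j+M}-z_i\delta_{j,i+M}
\end{equation}
defines a Poisson bracket of rank $2n$, which is preserved by $\phi$ and has $\Delta(\lambda)$ as a Casimir.
\end{theorem}

We deduce this from the corresponding statement for the log-canonical bracket
\begin{equation}\label{xbr}
\{x_i,x_j\}=c_{j-i}\,x_ix_j ,
\end{equation}
which satisfies the Jacobi identity because it is constant in the coordinates $\log x_i$.

\begin{lemma}\label{logcan}
The bracket \eqref{xbr} is preserved by $\psi_\lambda$, and its symplectic leaves in $(\C^*)^K$ are the level sets of $X$.
\end{lemma}

\begin{proof}
By \eqref{crel}, for any function $G$ we have
\begin{equation}\label{ham}
\{\log(x_ix_{i+M}),G\}=x_i\frac{\partial G}{\partial x_i}-x_{i+M}\frac{\partial G}{\partial x_{i+M}}.
\end{equation}
Since $M$ generates $\mathbb{Z}/K\mathbb{Z}$, these Hamiltonian vector fields span the tangent spaces to the level sets of $X$. A bracket in odd dimension cannot have full rank, so the level sets are the leaves.

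The shift $\rho$ clearly preserves \eqref{xbr}. Put $P=x_0x_N$. By \eqref{ham} with $i=N$, the flow of a Hamiltonian $H(P)$ fixes $P$, and in unit time it multiplies $x_N$ and divides $x_0$ by $\exp(PH'(P))$, leaving the other coordinates unchanged. As $f$ is a function of $P$, we can solve $PH'(P)=-\log f$ locally. Then $\sigma$ is this time-one flow, so it also preserves \eqref{xbr}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pencil}]
Write \eqref{miura} as $g_i=x_i+y_i$, with $y_i=-z_i/x_{i+M}$. For $k=j-i$, the bracket \eqref{xbr} gives
\begin{equation}\label{push}
\begin{aligned}
\{g_i,g_j\}&=c_k(x_ix_j+y_iy_j)-c_{k+M}\,x_iy_j-c_{k-M}\,y_ix_j\\
&=c_k\,g_ig_j-(c_k+c_{k+M})\,x_iy_j-(c_{k-M}+c_k)\,y_ix_j .
\end{aligned}
\end{equation}
By \eqref{crel} and $y_ix_{i+M}=-z_i$, this equals the right-hand side of \eqref{gbr}, whatever the constants $z_i$ are. So near a generic point, $\mu_\lambda$ is an isomorphism that takes \eqref{xbr} to \eqref{gbr}. It intertwines $\psi_\lambda$ with $\phi$, and by \eqref{floquet} it pulls $\Delta(\lambda)$ back to a function of $X$. All the claims now follow from Lemma \ref{logcan}.
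\end{proof}

The brackets \eqref{gbr} form a pencil,
$$
\pb^\lambda=\pb^0+\lambda\pb^\infty,\qquad \{g_i,g_j\}^\infty=\delta_{i,j+M}-\delta_{j,i+M}.
$$
So any two of them are compatible, and $\phi$ preserves the constant Poisson bracket $\pb^\infty$ as well. The kernel of the latter consists of the vectors with $\xi_{i+M}=\xi_{i-M}$ for all $i$, so its rank is $K-\gcd(2M,K)=2n$. The three brackets in \cite{HK} are $\pb^\alpha$, $\pb^0$ and their difference $\alpha\pb^\infty$; see Proposition \ref{vform}.

\section{Liouville integrability}

\subsection{The KdV maps}

\begin{theorem}\label{main}
For coprime $N>M\geq1$ with $N+M$ odd, the map $\phi$ is Liouville integrable with respect to each of the brackets $\pb^\lambda$, $\lambda\in\C\cup\{\infty\}$, with first integrals $I_0,\dots,I_n$.
\end{theorem}

\begin{proof}
For $\nu\neq\nu'$, the expression $\{\Delta(\nu),\Delta(\nu')\}^\lambda$ has degree at most one in $\lambda$. By Theorem \ref{pencil} it vanishes at $\lambda=\nu$ and at $\lambda=\nu'$, so both of its coefficients are zero. Hence the $I_k$ are in involution for every bracket of the pencil, including $\pb^\infty$. Each of these brackets is invariant and has rank $2n$, and Proposition \ref{ints} provides $n+1=K-n$ independent first integrals.
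\end{proof}

\subsection{The U-systems}

For odd $K$, the two U-systems are
\begin{equation}\label{uodd}
u_mu_{m+1}\cdots u_{m+K-1}=b+a\,(u_{m+M}u_{m+M+1}\cdots u_{m+N-1})^{\pm1}.
\end{equation}
They define maps $\hat\varphi_\pm:(u_0,\dots,u_{K-2})\mapsto(u_1,\dots,u_{K-1})$ in dimension $2n$.

\begin{proposition}\label{leaf}
After an invertible monomial change of variables, $\hat\varphi_+$ is the restriction of $\psi_\alpha$ to $X=b^M$, with $\alpha=-a$, and $\hat\varphi_-$ is the restriction of $\psi_0$ to $X=b^N$, with $\alpha=a$.
\end{proposition}

\begin{proof}
Put $t_i=u_i$ for $0\leq i\leq K-2$, and define $t_{K-1}$ by $t_0\cdots t_{K-1}=b$. Let $Y=t_M\cdots t_{N-1}$ and $F=1+(a/b)Y^{\pm1}$. Then $u_{K-1}=Ft_{K-1}$, so $\hat\varphi_\pm$ is the substitution $(t_0,t_{K-1})\mapsto(t_0/F,Ft_{K-1})$ followed by $\rho$.

The products $p_i=t_it_{i+1}\cdots t_{i+M-1}$ define a map from the torus $\prod t_i=b$ to the torus $\prod p_i=b^M$, which commutes with $\rho$. It is an isomorphism, because the tori have equal dimension and, for $k\geq1$ with $kM=1+lK$,
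$$p_ip_{i+M}\cdots p_{i+(k-1)M}=b^l\,t_i .$$
The substitution sends $(p_0,p_N)$ to $(p_0/F,Fp_N)$ and fixes the other $p_i$. Moreover $p_0p_N=b/Y$.

For the upper sign take $x_i=p_i$ and $\lambda=\alpha=-a$, so that $f=(1+a/(x_0x_N))^{-1}=1/F$. For the lower sign take $x_i=b/p_i$, $\lambda=0$ and $\alpha=a$, so that $f=1+a/(x_0x_N)=F$. In both cases the substitution is $\sigma$.
\end{proof}

\begin{corollary}\label{ucor}
For all non-zero $a,b$, both U-systems \eqref{uodd} are Liouville integrable with respect to a nondegenerate bracket that is log-canonical in $u_0,\dots,u_{K-2}$.
\end{corollary}

\begin{proof}
Let $\lambda\in\{\alpha,0\}$ and $\Sigma=\{X=\kappa\}$ be as in Proposition \ref{leaf}. By Lemma \ref{logcan}, the bracket \eqref{xbr} restricts to an invariant nondegenerate bracket on $\Sigma$. It is log-canonical in the $u_i$, since they are monomials in $x$. As $\mu_\lambda$ is a Poisson map, the functions $I_k\circ\mu_\lambda$ are first integrals in involution. It remains to see that those with $1\leq k\leq n$ are independent on this particular leaf.

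Some $z_j$ is zero, so $x_j=g_j$, and then \eqref{miura} determines $x_{j-M},x_{j-2M},\dots$ from $g$. Thus $\mu_\lambda$ is injective, and the closure of $\mu_\lambda(\Sigma)$ is a hypersurface, defined by an irreducible polynomial $Q$. By \eqref{floquet}, $Q$ divides $\Delta(\lambda)-\kappa$. So the top degree part of $Q$ divides $g_0\cdots g_{K-1}$, and is a monomial containing some $g_i$. Use this $i$ to define the order in \eqref{lm}, so that $h_K=g_i$. Then $h_K$ divides the leading monomial of every non-zero multiple of $Q$. By \eqref{lm}, it does not divide that of any non-zero polynomial in $I_1,\dots,I_n$. Hence no such polynomial vanishes on $\mu_\lambda(\Sigma)$.
\end{proof}

\begin{remark}
Up to scale there is only one invariant log-canonical bracket (Proposition \ref{unique}), so this is the bracket that comes from the cluster algebra. For $(N,M)=(2,1)$, the integral $I_1=g_0+g_1+g_2$ pulls back to
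$$
u_0+u_1+\frac{a}{u_0}+\frac{a}{u_1}+\frac{b}{u_0u_1}\qquad\text{and}\qquad
u_0u_1+\frac{b}{u_0}+\frac{b}{u_1}+\frac{a}{u_0u_1},
$$
the familiar invariants of Somos-5 and Somos-4.
\end{remark}

\section{The even case}\label{seceven}

Now let $K=2n+2$, so that $N$ and $M$ are odd. The U-systems are then
\begin{equation}\label{ueven}
u_mu_{m+2}\cdots u_{m+K-2}=b+a\,(u_{m+M}u_{m+M+2}\cdots u_{m+N-2})^{\pm1},
\end{equation}
in dimension $2n$, and $\phi$ induces a map $\phi_w$ on the $2n+1$ variables $w_i=v_iv_{i+1}$. The following result is not needed for the odd case. It was known for $M=1$ and for $(N,M)=(5,3)$ \cite{HKQT,HK}.

\begin{theorem}
For coprime $N>M\geq1$ with $N+M$ even, the maps $\phi_w$ and $\phi$ are Liouville integrable, and so are both U-systems \eqref{ueven} for all non-zero $a,b$.
\end{theorem}

\begin{proof}
Section \ref{secmiura} holds for either parity. Consider the scaling $x_i\mapsto\xi^{(-1)^i}x_i$, $\xi\in\C^*$, and the same scaling of $g$ and of $v$. Call a function \emph{balanced} if it is invariant under the scaling; examples are $X$, $x_ix_{i+M}$ and $\Delta(\lambda)$. Since $M$ is odd, the maps \eqref{gvar}, $\mu_\lambda$, $s$ and $\sigma$ commute with the scaling, while $\rho$ inverts it. So all of them descend to the quotients by the scaling, which have odd dimension $2n+1$. The $w_i$ are coordinates on the quotient of the $v$-space.

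\emph{The map $\phi_w$.} Use \eqref{gbr} and \eqref{xbr} with the new constants
$$c_0=0,\qquad c_{kM}=(-1)^k(1-2k/K)\quad(0<k<K).$$
We still have $c_{-k}=-c_k$, and both formulae are invariant under the scaling. The right-hand side of \eqref{crel} acquires the extra term $\frac2K(-1)^k$. The resulting extra terms in \eqref{ham} and \eqref{push} are
$$
-\frac2K(-1)^i\sum_j(-1)^jx_j\frac{\partial G}{\partial x_j}\qquad\text{and}\qquad \frac2K(-1)^{i+j}(y_ig_j-g_iy_j).
$$
The first vanishes when $G$ is balanced. The second drops out of the bracket of two balanced functions of $g$, as these are annihilated by $\sum_j(-1)^jg_j\,\partial/\partial g_j$. Hence the proofs of Lemma \ref{logcan} and Theorem \ref{pencil} apply on the quotients. There, each $\pb^\lambda$ with $\lambda\in\C$ is a $\phi_w$-invariant Poisson bracket of rank $2n$ with Casimir $\Delta(\lambda)$. As in Theorem \ref{main}, the independent integrals $I_0,\dots,I_n$ are in involution for all $\lambda\in\C\cup\{\infty\}$. So $\phi_w$ is Liouville integrable.

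\emph{The map $\phi$.} On $\C^K$, the constant bracket $\pb^\infty$ has rank $K-\gcd(2M,K)=2n$. It is preserved by $\rho$, and also by $s$, which is the time-one flow of $-\alpha\log g_N$. The sum $\sum_i g_i$ is both a Casimir and a first integral. Its leading monomial is $h_1$, so by \eqref{lm} it is independent of $I_0,\dots,I_n$. This gives $n+2=K-n$ independent integrals in involution.

\emph{The U-systems.} Put $t_i=u_i$ for $0\leq i\leq K-3$, and define $t_{K-2},t_{K-1}$ by requiring that the products of the $t_i$ over even $i$ and over odd $i$ both equal $b$. Let $Y=t_Mt_{M+2}\cdots t_{N-2}$ and $F=1+(a/b)Y^{\pm1}$. Then \eqref{ueven} is the substitution $(t_0,t_{K-2})\mapsto(t_0/F,Ft_{K-2})$ followed by $\rho$. Set $p_i=t_it_{i+2}\cdots t_{i+2M-2}$. On each parity class this is the isomorphism used in Proposition \ref{leaf}, with $K/2$ in place of $K$. The substitution sends $(p_0,p_{N-M})$ to $(p_0/F,Fp_{N-M})$ and fixes the other $p_i$, and $p_N=b/Y$.

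On the other hand, the quotient of $\{X=\kappa\}$ has coordinates $P_i=x_ix_{i+M}$, subject to $\prod_{i\text{ even}}P_i=\prod_{i\text{ odd}}P_i=\kappa$. The map $\sigma$ sends $(P_0,P_{N-M})$ to $(fP_0,P_{N-M}/f)$ and fixes the other $P_i$. Take $P_i=p_i$ for the upper sign and $P_i=b^2/p_i$ for the lower sign, with $\alpha$, $\lambda$ and the level $\kappa$ as in Proposition \ref{leaf}. Then $f=1/F$ and $f=F$ respectively, so each U-system is the restriction of $\psi_\lambda$ to a symplectic leaf of the quotient. The proof of Corollary \ref{ucor} shows that the commuting integrals $I_1\circ\mu_\lambda,\dots,I_n\circ\mu_\lambda$ are independent on $\{X=\kappa\}$. Being balanced, they are independent on its quotient.
\end{proof}

\section{Conclusions}

The integrability of the lattice KdV reductions comes from two properties of the maps $\psi_\lambda$: they preserve a log-canonical bracket, and they preserve its Casimir $X$. Varying $\lambda$ turns this bracket into a pencil, and this one invariant into a commuting family. The two U-systems arise at the values $\lambda=0$ and $\lambda=\alpha$, where the monodromy matrix is singular and the Miura map is birational. It is natural to ask whether other reductions of the discrete Hirota equation, such as the family of Toda type in \cite{HKW}, have similar lifts.

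\appendix
\section{Identification of the Poisson brackets}

The proofs above do not depend on this appendix. We first recover the explicit formulae of \cite[Theorem 4.2]{HK}.

\begin{proposition}\label{vform}
Let $K$ be odd and $0\leq i<j<K$. Then
\begin{align*}
\{v_i,v_j\}^\alpha&=c_{j-i}v_iv_j+\alpha\,\delta_{j-i,N},\\
\{v_i,v_j\}^0&=c_{j-i}v_iv_j-\begin{cases}(-\alpha)^k\prod_{l=1}^{k-1}v_{i+lM}^{-2}&\text{if $k=(j-i)/M$ is an integer},\\ 0&\text{otherwise}.\end{cases}
\end{align*}
\end{proposition}

\begin{proof}
For $\lambda=\alpha$, comparing \eqref{gvar} with \eqref{miura} gives $v_i=x_i$ for $i<N$, by descending induction on $i$, and $v_i=x_i-\alpha/x_{i+M}$ for $i\geq N$. This has the form \eqref{miura} with different constants $z_i$, so \eqref{push} gives the first formula.

For $\lambda=0$, the same comparison gives $v_i=x_i$ for $i\geq N$, and $v_i=x_i+\alpha/v_{i+M}$ for $i<N$. So $v_i$ is a continued fraction in the $x_l$ with $l\in A_i=\{i,i+M,\dots\}\cap[0,K)$. A derivation that multiplies these variables by $\gamma,-\gamma,\gamma,\dots$ in turn multiplies $v_i$ by $\gamma$. By \eqref{crel}, it follows that $\{x_i,v_j\}=c_{j-i}x_iv_j$ for $i\notin A_j$. A second application gives $\{v_i,v_j\}=c_{j-i}v_iv_j$ when $A_i$ and $A_j$ are disjoint, that is, when $M$ does not divide $j-i$. For $j=i+kM$ with $k\geq1$ we get instead
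$$\{v_i,v_j\}=(-1)^kx_iv_j-\alpha\, v_{i+M}^{-2}\{v_{i+M},v_j\}.$$
Thus, for fixed $j$, the differences $R_i=\{v_i,v_j\}-(-1)^{(j-i)/M}v_iv_j$ satisfy $R_i=-\alpha v_{i+M}^{-2}R_{i+M}$ and $R_j=-v_j^2$. This gives the second formula.
\end{proof}

\begin{proposition}\label{unique}
For non-zero $a,b$, each of the U-systems \eqref{uodd} and \eqref{ueven} preserves only one log-canonical bracket, up to a constant factor.
\end{proposition}

\begin{proof}
We view the U-system as a restriction of $\psi_\lambda$, with $\alpha\neq0$. The differentials of $q_i=\log(x_ix_{i+M})$ span the cotangent space, so a log-canonical bracket is determined by the constants $\gamma_{i,j}=\{q_i,q_j\}$. The map $\sigma$ adds $\ell_i\log f$ to $q_i$, where $\ell_i=\delta_{i,0}-\delta_{i,N-M}$, and $f$ depends only on $q_N$. So invariance under $\psi_\lambda$ means that
$$
\gamma_{i-1,j-1}=\gamma_{i,j}+\frac{\mathrm{d}\log f}{\mathrm{d}q_N}\,\big(\ell_i\gamma_{N,j}-\ell_j\gamma_{N,i}\big).
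$$
The derivative is not constant. Hence the row $(\gamma_{N,j})$ is a multiple of $(\ell_j)$, and $\gamma_{i-1,j-1}=\gamma_{i,j}$ determines the other rows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adler} V.E. Adler, Recuttings of polygons, Funct. Anal. Appl. {\bf 27} (1993) 141--143.

\bibitem{EKZ} C.A. Evripidou, P.H. van der Kamp and C. Zhang, Dressing the dressing chain, SIGMA {\bf 14} (2018) 059; arXiv:1804.02564.

\bibitem{Fordy} A.P. Fordy, Mutation-periodic quivers, integrable maps and associated Poisson algebras, Phil. Trans. R. Soc. A {\bf 369} (2011) 1264--1279; arXiv:1003.3952.

\bibitem{FH} A.P. Fordy and A.N.W. Hone, Discrete integrable systems and Poisson algebras from cluster maps, Commun. Math. Phys. {\bf 325} (2014) 527--584; arXiv:1207.6072.

\bibitem{HKQT} A.N.W. Hone, P.H. van der Kamp, G.R.W. Quispel and D.T. Tran, Integrability of reductions of the discrete KdV and potential KdV equations, arXiv:1211.6958.

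\bibitem{HK} A.N.W. Hone and T.E. Kouloukas, Discrete Hirota reductions associated with the lattice KdV equation, arXiv:2003.08900.

\bibitem{HKW} A.N.W. Hone, T.E. Kouloukas and C. Ward, On reductions of the Hirota--Miwa equation, SIGMA {\bf 13} (2017) 057; arXiv:1705.01094.

\bibitem{Magri} F. Magri, A simple model of the integrable Hamiltonian equation, J. Math. Phys. {\bf 19} (1978) 1156--1162.

\bibitem{MGK} R.M. Miura, C.S. Gardner and M.D. Kruskal, Korteweg--de Vries equation and generalizations. II. Existence of conservation laws and constants of motion, J. Math. Phys. {\bf 9} (1968) 1204--1209.

\bibitem{RS} A.G. Rasin and J. Schiff, Infinitely many conservation laws for the discrete KdV equation, arXiv:0901.0390.

\bibitem{TKQ} D.T. Tran, P.H. van der Kamp and G.R.W. Quispel, Poisson brackets of mappings obtained as $(q,-p)$ reductions of lattice equations, arXiv:1608.08010.

\bibitem{VS} A.P. Veselov and A.B. Shabat, Dressing chains and the spectral theory of the Schr\"odinger operator, Funct. Anal. Appl. {\bf 27} (1993) 81--96.

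\end{thebibliography}

\end{document}
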